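# Provably fair sampling of ground states with any solver at almost linear overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimization heuristics favor some ground states of a degenerate problem over others, and the evidence that parallel tempering with cluster moves removes this bias is numerical. We prove that the bias of any solver can be removed by changing its input. Every Ising problem with $N$ spins on a square lattice or a Chimera graph can be compiled into one random Chimera problem with $N^{1+o(1)}$ qubits. Each ground state of the compiled problem contains a ground state of the original. Whichever one the solver returns, each of the $G$ original ground states appears with probability at least $(1-\varepsilon)/G$. Hashing, the standard route to such a guarantee, needs order $N^2$ qubits on this topology, as we also prove. Our exponent is optimal unless NP has subexponential randomized algorithms. The same runs estimate $G$, with a relative error of about $n^{-1/2}$ after $n$ runs.

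## I. Introduction

Quantum annealers and their classical competitors are built to find one minimum of a cost function. Model counting, the construction of SAT filters and the measurement of ground-state entropies need a representative sample of all minima. Transverse-field annealing does not provide one. It can suppress ground states exponentially [1], more elaborate drivers rarely help [2], and the bias persists on recent hardware [3].

Zhu, Ochoa and Katzgraber [4] found numerically that parallel tempering with isoenergetic cluster moves (PT+ICM) samples square-lattice and Chimera spin glasses of up to 1152 spins almost uniformly. They also gave a heuristic estimate of the degeneracy. Other proposed remedies include cluster post-processing [5], modified annealing paths [6], random longitudinal perturbations [7] and Metropolis corrections [8]. To our knowledge, none has a fairness guarantee with polynomial overhead on every instance.

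Exact counting and sampling are possible with Pfaffians for planar models without fields [9,10], and with transfer matrices in time $2^{O(\sqrt N)}$. On Chimera, finding even one ground state is NP-hard. We therefore take a solver as given, and ask how large a problem it must solve to produce a fair sample.

Two rigorous approaches are known. The first adds random hash constraints that leave only a few solutions [11–14], and has sparse variants [15,16]. An extensive ground-state entropy calls for order $N$ constraints, and these occupy order $N^2$ qubits on a two-dimensional chip (Sec. III D).

The second approach, perturb-and-MAP, adds random terms to the energy [17]. It is exact when every configuration receives its own perturbation. Closest to the present work, Hazan, Maji and Jaakkola [18] replicate the branches of a tree-structured model and average over independent perturbations within one optimization problem. Their number of replicas grows polynomially with the accuracy and multiplies along the tree. On a lattice, their perturbations would also be tables over exponentially many separator states.

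Here we reduce the cost of provable fairness from $N^2$ to $N\,2^{O(\sqrt{\log N})}$ qubits, for polynomially bounded couplings and polynomially small error. One solver call gives one sample. The guarantee holds for every instance, with or without fields, and for every solver that finds a ground state of the compiled problem.

The new ingredient is a representation of the number of configurations inside a block. It needs only two replicas per length scale, and it communicates little more than the boundary of the block. It draws on hash-based lower-bound certificates [19], exponential clocks [20], the taming of heavy-tailed estimates by combining several of them [21], and inclusion–exclusion for limited independence [22].

Section II defines the model, the fairness criterion and the algorithm. Section III proves the guarantee, gives lower bounds and treats the degeneracy. Section IV discusses the scope of the results.

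## II. Model and algorithm

Consider an $L\times L$ array of cells, $L\ge2$, with at most $q$ spins per cell and Hamiltonian

$$
\mathcal H=-\sum_{i<j}J_{ij}s_is_j-\sum_i h_is_i ,\qquad s_i=\pm1 . \tag{1}
$$

The coefficients are integers of modulus at most $J\ge1$. Coupled spins lie in the same cell or in cells that share a side or a corner. The square lattice has $q=1$ and the Chimera graph $C_L$ has $q=8$. In both, the number of spins is $N=\Theta(L^2)$. Periodic boundaries are included by folding the array twice. Constants may depend on $q$, and $\log$ is to base 2.

Each Chimera cell has four horizontal and four vertical qubits, and each horizontal qubit couples to each vertical one. Horizontal qubits also couple to their counterparts in the neighboring cells of the row, and vertical qubits to those of the column.

### A. Measuring fairness

Let $G$ be the ground-state degeneracy. Reference [4] compares the relative standard deviation $Q_{\rm num}$ of the frequencies in $n$ samples with its ideal value $Q_{\rm th}=\sqrt{(G-1)/n}$. This test requires $n\gg G$.

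We call a sampler *$\varepsilon$-fair* if it returns each ground state with probability at least $(1-\varepsilon)/G$. Its output is then within total variation distance $\varepsilon$ of uniform, and $n$ independent runs are within $n\varepsilon$ of $n$ perfect samples. Every statistic, including $Q_{\rm num}/Q_{\rm th}$, thus has its ideal distribution up to an error $n\varepsilon$.

### B. A compiler for fair sampling

Fix $0<\varepsilon\le1/2$ and put $\Lambda=\log(LJ/\varepsilon)$. Table I lists the parameters.

**Table I.** Parameters of the construction.

| Symbol | Value | Role |
|---|---|---|
| $B,\ K$ | $2^{\lceil\sqrt{\log L}\rceil},\ B^2$ | scale factor, children per block |
| $D,\ N_c$ | $\lceil\log L/\log B\rceil,\ K^D$ | number of levels, number of cells after padding |
| $p,\ \delta$ | $\lceil C_0\Lambda\rceil,\ 2^{-p}$ | working precision |
| $k$ | $16p$ | degree of the hash polynomials |
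| $\eta,\ \gamma$ | $3p^2\delta,\ 20p^3\delta$ | error terms |
| $X$ | $(q+1)N_c+1$ | bound on logarithms of total weights |
| $m_j,\ t_j$ | $9qB^j+p+1,\ m_j+4p$ | state and mantissa lengths at level $j$ |

Since $N_c\le4L^4$, a large enough constant $C_0$ ensures that all partial energies have modulus below $2^p$, and that

$$
p\ge10,\qquad X+2p\le2^p,\qquad 5\gamma N_c^2\le\varepsilon . \tag{2}
$$

Pad the array with empty cells to side $B^D$, and divide it into nested square *blocks*. A block of level $j$ has side $B^j$ and, for $j\ge1$, has $K$ children. The cells have level 0 and the root has level $D$.

Assign each term of $\mathcal H$ to a cell containing one of its spins. Let $\mathcal H_R$ be the sum of the terms assigned to cells of $R$, and let $I_R$ be the set of spins that lie in $R$ or appear in $\mathcal H_R$. For a cell, put $\partial R=I_R$. For a larger block, $\partial R$ consists of the spins of $I_R$ that also belong to $I_c$ for a cell $c$ outside $R$. Then $|\partial R|\le9qB^j$.

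A *state* $a$ of $R$ is an assignment of $\partial R$ together with an integer $E$, $|E|<2^p$. It fits in $m_j$ bits. Let $Z_R(a)$ count the assignments of $I_R$ that extend $a$ and have $\mathcal H_R=E$. For a cell this number is 0 or 1. For the root at the ground-state energy it is $G$.

A *split* of $a$ is a tuple $\alpha=(a_1,\dots,a_K)$ of states of the children $R_1,\dots,R_K$. These states must agree with each other and with $a$ on shared spins, and their energies must sum to $E$. Children share only boundary spins, so

$$
Z_R(a)=\sum_{\alpha}\prod_{i=1}^K Z_{R_i}(a_i). \tag{3}
$$

We would like to choose splits from the root down, with probabilities proportional to the terms of Eq. (3). To represent these unknown terms we use the identity

$$
\int_0^\infty\bigl(1-e^{-W/y}\bigr)^2\,dy=\kappa W,\qquad \kappa=2\ln2 . \tag{4}
$$

It follows from the substitution $x=W/y$, an integration by parts and Frullani's integral. We will construct a random test that a number $y$ passes with probability about $1-e^{-W/y}$. The set of numbers passing two independent tests then has length about $\kappa W$. With a single test the integral would diverge. Two tests double the construction at every level, which is why we use only about $\sqrt{\log L}$ levels.

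The algorithm is as follows. Steps 1–3 are defined by induction on the level.

1. **Labels.** Level 0 has one label, of weight 1. It is *accepted* for a state $a$ of a cell $c$ if $Z_c(a)=1$. For $1\le j<D$, with $t=t_j$, the labels are the floating-point numbers
$$y=(2^t+u)2^{e-t},\qquad 0\le u<2^t,\quad -p\le e<X+p,$$
with integers $u$ and $e$. The weight of $y$ is $w(y)=2^{e-t}$. The intervals $[y,y+w(y))$ tile $[\delta,2^X/\delta)$. Write $M_R(a)$ for the total weight of the labels accepted for $(R,a)$.

2. **Candidates.** For $R$ of level $j\ge1$, a *candidate* for $(R,a)$ is a tuple $z=(\alpha,y_1,\dots,y_K,\rho)$. Here $\alpha$ is a split of $a$, each $y_i$ is accepted for $(R_i,a_i)$, and $\rho$ is any string of $p$ bits. Its weight is $w(z)=\delta\prod_i w(y_i)$. The total weight of the candidates is
$$W_R(a)=\sum_\alpha\prod_i M_{R_i}(a_i), \tag{5}$$
and the padding $\rho$ ensures that $w(z)\le\delta W_R(a)$.

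3. **Acceptance.** Encode candidates and labels uniquely as bit strings. Let $\nu=\nu_j$ be the least number of the form $2\cdot3^i$ that exceeds their lengths at level $j$ by at least $p$. Identify $\nu$-bit strings both with elements of $\mathrm{GF}(2^\nu)$ and with integers in $[0,2^\nu)$. For each level $1\le j<D$, draw independent uniform polynomials $g_0,\dots,g_3$ of degree at most $k$ over this field, and set $h(u,z)=\sum_{i=0}^3u^ig_i(z)$. A label $y$ is accepted for $(R,a)$ if, for each $\beta\in\{0,1\}$, some candidate $z_\beta$ satisfies the integer inequality
$$\bigl[h((y,\beta),z_\beta)+1\bigr]\,y\le2^\nu w(z_\beta). \tag{6}$$
For the smallest label, $y=\delta$, the inequality is waived and any candidate suffices.

4. **Races.** For each block $R$ of level at least 1, independently draw a uniform polynomial $g_R$ of degree at most $k$ and a uniform number $\xi_R\in(0,1)$. Give each candidate the *clock*
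$$T(z)=\frac{g_R(z)+\xi_R}{2^\nu w(z)} .$$
Clip $T(z)$ to $[\delta2^{-X},4p]$, and approximate the result within a factor $1+\delta/4$ by a floating-point number. Concatenating exponent and mantissa gives a nonnegative integer $\mathrm{code}(z)$ of $O(p)$ bits that increases with this number.

5. **Objective.** A *selection* consists of a root energy $E$ and one candidate $z_R$ for each block of level at least 1. The root's candidate belongs to the state $E$. Every other candidate belongs to the state assigned by its parent's split. The states of the cells then form a configuration of energy $E$, called the *readout*. Choose $b=O(p)$ so that any sum of $N_c$ codes is below $2^b$, and define
$$\Phi=2^{Db}(E+2^p)+\sum_{j=1}^D2^{(j-1)b}\sum_{R\text{ of level }j}\mathrm{code}(z_R). \tag{7}$$

6. **Solution.** Write the minimization of $\Phi$ as a Chimera Hamiltonian $\mathcal H'$ (Sec. III C). Run the solver and return the readout.

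The compiler never lists candidates or evaluates $Z$, $M$ or $W$. It only draws the random coefficients and writes down circuits that check a proposed selection.

## III. Analytical results

**Theorem 1.** *In expected time polynomial in $L$ and $\Lambda$, the compiler produces an Ising Hamiltonian $\mathcal H'$ on $C_{L'}$ with*

$$
L'=O\!\left(L\,2^{4\sqrt{\log L}}\,\Lambda^4\right)
$$

*and with integer coefficients of $O(\Lambda\sqrt{\log L})$ bits. It has the following properties.*

*(a) The readout of every ground state of $\mathcal H'$ is a ground state of $\mathcal H$.*

*(b) For each ground state $s$ of $\mathcal H$, with probability at least $(1-\varepsilon)/G$, all ground states of $\mathcal H'$ have readout $s$.*

*(c) The call on $\mathcal H'$ can be replaced by $O(\Lambda\sqrt{\log L})$ calls on $C_{L'}$ with integer couplings and fields bounded by an absolute constant.*

Any solver that finds a ground state of $\mathcal H'$ therefore becomes an $\varepsilon$-fair sampler, however it chooses among ground states. If it fails with probability $f_0$, the total variation error is at most $\varepsilon+f_0$. The number of qubits is $N^{1+o(1)}$ whenever $\log(J/\varepsilon)=N^{o(1)}$.

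### A. Accuracy of labels and races

**Lemma 1.** *Let $A_z$ be finitely many $k$-wise independent events. Suppose that $0\le\mu_z\le2p\delta$, that $\mu=\sum_z\mu_z\le2p$, and that $\sum_z|\Pr A_z-\mu_z|\le\delta$. Then the probability that no $A_z$ occurs is within $\eta$ of $e^{-\mu}$.*

*Proof.* Truncate inclusion–exclusion after orders $k-1$ and $k$. The two truncations enclose the desired probability. They also enclose $\prod_z(1-\Pr A_z)$, because they would be the same for fully independent events. Their difference is at most

$$
\frac{(2p+1)^k}{k!}\le\left(\frac{e(2p+1)}{16p}\right)^k\le\delta .
$$

Moreover,

$$
\Bigl|\prod_z(1-\Pr A_z)-e^{-\mu}\Bigr|\le\sum_z\bigl|1-\Pr A_z-e^{-\mu_z}\bigr|\le\delta+\tfrac12\sum_z\mu_z^2\le\delta+2p^2\delta .
$$

The total error is at most $3p^2\delta=\eta$. ∎

In the next two lemmas we fix $(R,a)$ at level $j$ and all hash functions of lower levels. This fixes the candidates, of which there are at most $\delta2^\nu$. We assume that $W=W_R(a)$ lies in $[1/2,2^X]$. The notation $e^{\pm x}$ stands for a factor between $e^{-x}$ and $e^x$.

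**Lemma 2.** *For $1\le j<D$, we have $M_R(a)=\kappa We^{\pm\gamma}$ except with probability $2^{-m_j}\delta$.*

*Proof.* Let $g$ be a uniform polynomial of degree at most $k$. Its values at distinct points are $(k+1)$-wise independent and uniform. For real $y>0$, let $P(y)$ be the probability that some candidate satisfies $[g(z)+1]y\le2^\nu w(z)$.

A given candidate does so with probability $\min(1,2^{-\nu}\lfloor2^\nu w(z)/y\rfloor)$. Hence $P$ is nonincreasing and $P(y)\le\min(1,W/y)$. The function $\varphi(y)=1-e^{-W/y}$ obeys the same bound.

For $y\ge W/(2p)$, Lemma 1 with $\mu_z=w(z)/y$ gives $|P-\varphi|\le\eta$. For smaller $y$, monotonicity puts both functions in $[1-e^{-2p}-\eta,1]$. Thus $|P-\varphi|\le2\eta$ everywhere. Splitting the integral at $W$ and $W/\delta$ gives

$$
\int_0^\infty|P^2-\varphi^2|\,dy\le\bigl(4\eta+4\eta\ln(1/\delta)+\delta\bigr)W\le12p^3\delta W .
$$

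By Eq. (4), the integral $I=\int_0^\infty P^2dy$ is within $12p^3\delta W$ of $\kappa W$. Also $I\le2W$.

For any four distinct values of $u$, the polynomials $h(u,\cdot)$ are independent and uniform, since a Vandermonde matrix is invertible. Each label $y\ne\delta$ is therefore accepted with probability $P(y)^2$, and these events are pairwise independent.

Since $P$ is nonincreasing and $w(y)\le\delta y$,

$$
I-3\delta W\le\int_\delta^{2^X/\delta}P^2dy\le\sum_yw(y)P(y)^2\le(1+\delta)I .
$$

The waiver adds at most $\delta2^{-t_j}\le\delta W$ to the expectation of $M=M_R(a)$. Hence $|\mathbb EM-I|\le3\delta W$.

Finally, $w(y)P(y)\le2^{-t_j}W$, and there are at most $2^{p+t_j}$ labels. So $\operatorname{Var}M\le2^{p-t_j}W^2$. By Chebyshev's inequality, $|M-\mathbb EM|\le\delta W$ except with probability $2^{3p-t_j}=2^{-m_j}\delta$. In that case $|M-\kappa W|\le13p^3\delta W\le(\gamma/2)\kappa W$, which implies the claim. ∎

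Say that a candidate $z$ *wins* if $\delta\le WT(z)\le p$ and $T(z')>(1+\delta)T(z)$ for every other candidate $z'$. A winner's clock is not clipped, and $(1+\delta/4)^2\le1+\delta$. A winner therefore has a strictly smaller code than every other candidate.

Define $f(x)=\max(0,e^{-(1+\delta)x}-\eta)$ on $[\delta,p]$, and $f=0$ elsewhere.

**Lemma 3.** *The probability that $z$ wins with $T(z)\in d\tau$ is at least $w(z)f(W\tau)\,d\tau$. In particular, $z$ wins with probability at least $e^{-\gamma}w(z)/W$.*

*Proof.* The clock $T(z)$ is uniform on $(0,1/w(z))$. This interval contains $(0,p/W]$, because $w(z)\le\delta W$. Condition on $T(z)=\tau\le p/W$, which fixes $g_R(z)$ and $\xi_R$.

The other values of $g_R$ remain $k$-wise independent and uniform. The event $T(z')\le(1+\delta)\tau$ has probability within $2^{-\nu}$ of $\mu_{z'}=(1+\delta)\tau w(z')$. These numbers satisfy $\mu_{z'}\le2p\delta$ and $\sum_{z'}\mu_{z'}\le(1+\delta)W\tau\le2p$. Lemma 1 gives the first claim. The second follows from

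$$
\int f\,dx\ge\frac1{1+\delta}-\delta-e^{-p}-p\eta\ge1-4p^3\delta\ge e^{-\gamma}.\qquad\blacksquare
$$

### B. Fairness of the readout

We prove (a) and (b) for the minimizers of $\Phi$. Section III C identifies these with the ground states of $\mathcal H'$.

For any hash functions, $(R,a)$ has a candidate if and only if $Z_R(a)>0$. Below the root, the same condition is equivalent to having an accepted label. Both facts follow by induction from Eq. (3) and the waiver in step 3.

Consequently, every attainable energy occurs in some selection, and every choice of candidates at the upper levels can be completed. The leading digit of $\Phi$ is the energy, which proves (a).

For (b), let $v_R\le N_c$ be the number of blocks of level at least 1 contained in $R$, including $R$ itself. We claim that, with probability at least $1-N_c\delta$,

$$
\begin{aligned}
M_R(a)&=\kappa^{v_R}Z_R(a)\,e^{\pm\gamma v_R},\\
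W_R(a)&=\kappa^{v_R-1}Z_R(a)\,e^{\pm\gamma(v_R-1)}
\end{aligned} \tag{8}
$$

hold for all blocks and states for which the left sides are defined.

The first line is exact for cells. If it holds for the children of $R$, then Eqs. (3) and (5) give the second line for $R$, because $\sum_iv_{R_i}=v_R-1$. When $Z_R(a)=0$ both lines are trivial. Otherwise $1\le Z_R(a)\le2^{qN_c}$, so Eq. (2) and $1<\kappa<2$ give $W_R(a)\in[1/2,2^X]$. Lemma 2 then yields the first line for $R$. A union bound over at most $2^{m_j}$ states per block and at most $N_c$ blocks proves the claim.

Fix hash functions satisfying Eq. (8), and a ground state $s$. It determines a state $a_R$ of every block and a split $\alpha_R$ of every block above level 0. Let $\mathcal E_R$ be the event that the race for $(R,a_R)$ is won by a candidate with split $\alpha_R$.

These candidates have total weight $\prod_iM_{R_i}(a_{R_i})$. By Lemma 3 and Eq. (8),

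$$
\Pr\mathcal E_R\ge e^{-\gamma}\,\frac{\prod_iM_{R_i}(a_{R_i})}{W_R(a_R)}\ge e^{-3\gamma N_c}\,\frac{\prod_iZ_{R_i}(a_{R_i})}{Z_R(a_R)} . \tag{9}
$$

The events $\mathcal E_R$ are independent, since each uses its own $g_R$ and $\xi_R$. The ratios in Eq. (9) telescope to $1/G$. Including the probability of Eq. (8), all the events occur with probability at least

$$
(1-N_c\delta)\,e^{-3\gamma N_c^2}/G\ge(1-\varepsilon)/G .
$$

Suppose that they all occur. Minimizing $\Phi$ minimizes its digits in order. The first digit fixes the ground-state energy, and the second forces the root to use its winner.

Once the states at level $j$ equal the $a_R$, the candidates at that level can be chosen independently. Their digit is thus minimal only if every block uses its winner. This fixes the states at level $j-1$. By induction, every minimizer has readout $s$, which proves (b).

The argument also samples the configurations in any prescribed nonempty energy window. Remove the energy digit from Eq. (7), and let the candidates of all root energies in the window enter one race. Then $G$ is the number of configurations in the window.

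### C. Number of qubits

**Modules.** We check selections with a tree of Boolean circuits, or *modules*, of two kinds.

A *certificate module* for $R$ has registers $(a,y)$. For a cell, it checks that $Z_R(a)=1$. For a larger block, it holds two candidate registers, checks that both contain splits of $a$, and checks Eq. (6). It passes the $2K$ pairs $(a_i,y_i)$ to $2K$ child certificate modules. Its constraints are satisfiable exactly when $y$ is accepted for $(R,a)$.

A *race module* for $R$ has a state register and one candidate register. It checks the split and verifies the labels with $K$ child certificate modules. Above level 1, it also passes the states $a_i$ to $K$ child race modules. It computes its code and adds its term of Eq. (7) to the partial sums of its children.

The satisfying assignments of the root's race module and its descendants thus describe exactly the selections. The root holds $\Phi$ in a register of $r=O(Dp)$ bits. Every module has at most $2K$ children, all one level lower.

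**Size of a module.** The lengths in Table I give $\nu_j=O(B^{j+1}p)$, and hence $\log\nu_j=O(p)$. The trinomial $x^{\nu}+x^{\nu/2}+1$ is irreducible over $\mathrm{GF}(2)$ for $\nu=2\cdot3^i$ [23]. Products of $\nu$-bit integers, or of binary polynomials of degree below $\nu$, have explicit circuits of size $O(\nu\log^2\nu)$ [24]. By Horner's rule, each hash evaluation uses $O(p)$ products.

All weights are powers of two with $O(p)$-bit exponents. Checking splits, comparing with weights, computing codes and adding partial sums therefore cost no more than the hashing.

Only the exponent and the leading $O(p)$ digits of $\xi_R$ are needed. Values below $\delta2^{-X}w_{\min}$, where $w_{\min}\le\delta$ is the least possible candidate weight, may be raised to this bound. This changes a clipped clock by a relative amount at most $\delta^2$, and keeps the exponent to $O(p)$ bits.

A module of level $j$ thus has at most

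$$
S_j=O(B^{j+1}p^4) \tag{10}
$$

variables. After inserting copies, we may assume that it consists of NAND gates, equalities and pinned bits, with each variable in $O(1)$ constraints.

**Energy function.** For 0/1 variables, the penalty $x_1x_2-2(x_1+x_2)\bar x_3+3\bar x_3$, with $\bar x_3=1-x_3$, vanishes when $x_3=\mathrm{NAND}(x_1,x_2)$ and is at least 1 otherwise. Equalities and pins have the penalties $(x_1-x_2)^2$ and $x$ or $1-x$.

Let $\Pi$ be the sum of all penalties. Since $0\le\Phi<2^r$, the minimizers of $2^r\Pi+\Phi$ are the satisfying assignments with least $\Phi$. Passing to $\pm1$ variables and multiplying by 4 gives integer coefficients of modulus $O(2^r)$. Couplings join only variables in the same module, or in a parent and its child.

**Embedding.** We use a recursive layout in the spirit of Ref. [25], with one horizontal and one vertical qubit per Chimera cell. A module of level $j$ and its descendants will occupy a square of side $L_j$. Each variable of the top module will own a full column of vertical qubits in that square.

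At level 0, take $L_0=S_0$. Variable $i$ receives the horizontal qubits of row $i$ and the vertical qubits of column $i$.

At level $j\ge1$, form a $2B\times2B$ array of tiles of side $L_{j-1}+S_j$. Place each child in the upper left corner of its own tile, and call the last $S_j$ rows and columns of a tile its margins. Give the parent's $i$th variable the horizontal qubits of the $i$th margin row and the vertical qubits of the $i$th margin column, in every tile. These form full rows and columns of the large square, so they are connected.

Finally, extend each child variable's column through the margin rows of its tile. The vertical qubits needed for this are still unused. Every parent variable now crosses every other parent variable and every variable of its child modules, so all required couplers are present.

Join the qubits of each variable by ferromagnetic couplings stronger than the sum of the moduli of that variable's coefficients. A broken group can then lower the energy by aligning, so ground states are preserved [26]. This defines $\mathcal H'$.

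The recursion $L_j=2B(L_{j-1}+S_j)$ and Eq. (10) give

$$
L'=L_D=O(2^DB^{D+2}p^4).
$$

Now $B^D<BL$, while $B$ and $2^D$ are both $O(2^{\sqrt{\log L}})$. This is the bound in Theorem 1. All circuits are explicit, so the compiler runs in expected polynomial time.

For (c), determine the $r$ bits of the minimum of $\Phi$ one at a time, starting with the most significant. Add pins for the bits already found to $\Pi$, and minimize $2\Pi$ plus the next bit. All coefficients, including the embedding couplings, are now bounded. The last call returns a minimizer of $\Phi$. This completes the proof of Theorem 1. ∎

### D. Comparison with hashing and optimality

A hashing sampler restricts the spins to a random set $\mathcal S$ of density $2^{-m}$, where $m$ is close to $\log G$. Its analysis rests on a second-moment bound. Pairwise independent hashing satisfies the bound below with $C=2$, and sparse hashing [15] is designed to keep $C$ small. The proof uses the cut argument of circuit layout theory [27].

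**Proposition 1.** *Let $m\le N/2$ be a positive integer. Suppose that a random set $\mathcal S\subseteq\{\pm1\}^N$ contains each point with probability $2^{-m}$, and that $\mathbb E|\mathcal S\cap\Omega|^2\le C$ for every set $\Omega$ of size $2^m$. Suppose also that each nonempty outcome $\mathcal S$ is the projection, onto $N$ fixed qubits, of the ground states of an Ising model on $C_{L'}$. Then*

$$
8(L'+1)\ge m-\log(32C^2).
$$

*Proof.* List the qubits cell by cell, one column after another. Cut the list so that the two parts contain $N_1=\lfloor N/2\rfloor$ and $N_2=\lceil N/2\rceil$ of the fixed qubits. At most $8(L'+1)$ qubits before the cut have neighbors after it. Once their values are given, the two parts decouple. Viewed as a subset of a $2^{N_1}\times2^{N_2}$ table, $\mathcal S$ is therefore a union of at most $2^{8(L'+1)}$ product sets.

Divide a row of the table into pieces of size $2^m$. By Minkowski's inequality, the number of points of $\mathcal S$ in the row has second moment at most $C2^{2(N_2-m)}$. Call the row heavy if this number exceeds $4C2^{N_2-m}$. The expected number of points in heavy rows is then at most $2^{N-m}/4$. The same holds for heavy columns, defined with $N_1$.

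Since $\mathbb E|\mathcal S|=2^{N-m}$, some outcome has at least $2^{N-m}/2$ points in neither a heavy row nor a heavy column. A product set inside $\mathcal S$ containing such a point has at most $16C^22^{N-2m}$ elements. At least $2^m/(32C^2)$ product sets are therefore needed. ∎

For $m=\Theta(N)$, the hash constraints alone thus require $\Omega(N^2)$ qubits, even if $C=2^{o(N)}$. Our construction avoids this bound because each hash function sees only the boundaries and labels of the children of one block.

**Proposition 2.** *Suppose that, for some $c>0$, a compiler with polynomial expected running time achieves Theorem 1(a) with $L'\le L^{1-c}\Lambda^{O(1)}$ and coefficients of $\Lambda^{O(1)}$ bits. Then every problem in NP has a randomized algorithm with running time $2^{O(x^\theta)}$ on inputs of length $x$, for every $\theta>0$.*

*Proof.* The penalties and level-0 layout of Sec. III C turn circuit satisfiability into a Chimera ground-state problem with $L=x^{O(1)}$ and $J=O(1)$. Apply the compiler $i$ times, with $i$ fixed and $\varepsilon=1/2$. The final side is at most $L^{(1-c)^i}(\log L)^{O(1)}$. Solve that instance by enumeration and take the successive readouts. For large enough $i$, the running time is as claimed. ∎

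### E. Estimating the degeneracy

The solver's answer also contains the root's candidate $z$. From it we can compute

$$
\Theta=\kappa^{v_{\rm root}-1}\,T(z).
$$

**Theorem 2.** *The pair formed by the readout and $\Theta$ is within total variation distance $\varepsilon$ of a uniform ground state and an independent exponential variable of rate $G$. Given $n\ge3$ runs with independent compilations, put*

$$
\widehat G=\frac{n-1}{\Theta_1+\dots+\Theta_n}.
$$

*Then, for every $\zeta>0$,*

$$
\Pr\bigl(|\widehat G/G-1|>\zeta\bigr)\le\frac1{(n-2)\zeta^2}+n\varepsilon .
$$

*Proof.* Fix hash functions satisfying Eq. (8), and let $W$ be the root's total weight at the ground-state energy. Repeat the argument of Eq. (9), using the density bound of Lemma 3 at the root. The probability that all races are won as $s$ prescribes, with root clock in $d\tau$, is at least

$$
e^{-3\gamma N_c^2}\,G^{-1}\,Wf(W\tau)\,d\tau .
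$$

Since $f(x)\le e^{-x}$, this measure also lies below the product of the uniform law and the exponential law of rate $W$. Its total mass is at least $1-3\gamma N_c^2-\gamma$.

By Eq. (8), rescaling the clock to $\Theta$ changes the rate to $Ge^{\pm\gamma N_c}$. Two exponential laws differ in total variation by at most the modulus of the natural logarithm of their ratio of rates. Adding the failure probability $N_c\delta$, the total error is at most $5\gamma N_c^2\le\varepsilon$.

On the events used here, the output depends only on the compiler's randomness. The $n$ runs can thus be coupled to independent ideal runs with error $n\varepsilon$. For ideal runs, $\sum_i\Theta_i$ has a gamma distribution, so $\widehat G$ has mean $G$ and variance $G^2/(n-2)$. Chebyshev's inequality finishes the proof. ∎

The number of runs needed for a given relative accuracy depends on neither $N$ nor $G$.

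## IV. Conclusions

On square lattices and Chimera graphs, fair sampling reduces to a single optimization on a Chimera graph of almost the same size. This gives a guarantee for every instance where Ref. [4] gave numerical evidence, and it lowers the qubit cost of such a guarantee from $N^2$ to $N^{1+o(1)}$. The same runs estimate the degeneracy with a proven error bound. Any binary problem that can be minor-embedded in Chimera is covered as well.

The result is asymptotic, and its constants are far too large for present annealers. It does not speed up the solver, and a heuristic may find the compiled instance harder than the original. Nor does it show that PT+ICM is fair on an unmodified instance. Where Pfaffians or transfer matrices are affordable, they remain preferable. It would be interesting to know whether the factor $2^{O(\sqrt{\log N})}$ can be reduced to a power of $\log N$.
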